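# The exact strength of the guarded λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouston, Bizjak, Grathwohl and Birkedal proved that every program of the guarded λ-calculus gλ terminates, and that the topos of trees is an adequate model. We prove a sharp quantitative form of their theorem. For types of rank $r$, worst-case evaluation length lies between the levels $\omega_{r-6}$ and $\omega_{r+3}$ of the fast-growing hierarchy. Peano arithmetic proves normalisation for each finite set of types, but not for the whole calculus. Although gλ has no eliminator for natural numbers, its definable streams are exactly the provably total functions of Peano arithmetic. We also answer their two questions on full abstraction: it fails, and no effective extension of the language restores it.

## 1. Introduction

### Previous results

The calculus gλ [1] extends the simply typed λ-calculus with Nakano's modality $\blacktriangleright$ [2], guarded recursive types of arbitrary variance, and a modality $\blacksquare$ derived from clock quantification [3]. The main theorem of [1] (Adequacy and Normalisation, §2.3) says that closed typed terms evaluate to values, in agreement with their denotations. That paper also shows that solutions of behavioural differential equations are definable. It asks whether the model is fully abstract and, if not, whether the language can be extended to fit the model.

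Normalisation and productivity are known for many related calculi, including one without $\blacksquare$ [4], clocked dependent type theory [5], time warps [6] and tropical gradings [7]. These results are qualitative. The recent paper [7] leaves both execution time and stream expressiveness open for its systems. I know of no earlier ordinal bound on evaluation in gλ, and no characterisation of its definable streams.

For comparison, the simply typed λ-calculus with *positive* recursive types normalises provably in Peano arithmetic (PA) [8]. Kreisel showed that the set-theoretic model of Gödel's System T is not fully abstract; see [9].

### New results

Write $\mathbf 2=\mathbf 1+\mathbf 1$, $\mathsf{Str}^gA=\mu\alpha.A\times{\blacktriangleright}\alpha$ and $\mathsf{Str}\,A=\blacksquare\,\mathsf{Str}^gA$. Let gλ⁺ be gλ extended with Gödel's iterator on $\mathbf N$ at all types.

Every term takes the types of its subterms from some finite *family* $\mathcal T$. Families and their *rank*, a variant of type order, are defined in §2. Let $\mathrm{len}_{\mathcal T}(n)$ be the greatest evaluation length of a closed $\mathcal T$-term of size at most $n$. Put $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$, and let $F_\alpha$ be the fast-growing hierarchy.

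**Theorem A (sharp normalisation).**

1. If $\mathcal T$ has rank at most $r$, then $I\Sigma_{r+3}$ proves that every closed $\mathcal T$-term evaluates to a value. Hence $\mathrm{len}_{\mathcal T}(n)\le F_{\omega_{r+3}}(n)$ for all large $n$. This holds also for gλ⁺.
2. For every $r\ge7$ there is a family $\mathcal T$ of rank at most $r$ such that, already in gλ, $\mathrm{len}_{\mathcal T}(n)\ge F_{\omega_{r-6}}(n)$ for all large $n$.
3. PA does not prove normalisation for gλ.

**Theorem B (definability).** Let $D$ be $\mathbf 2$ or $\mathbf N$. For a map $\Phi:2^\omega\to D^\omega$ the following are equivalent.

1. $\Phi$ is denoted by a closed gλ-term of type $\mathsf{Str}\,\mathbf 2\to\mathsf{Str}\,D$.
2. $\Phi$ is denoted by a closed gλ⁺-term of that type.
3. There are functions $M,g$, provably total in PA, such that $\Phi(X)(n)=g(n,X{\restriction}M(n))$ for all $X,n$.

In particular, the closed gλ-terms of type $\mathsf{Str}\,\mathbf N$ denote exactly the provably total functions of PA.

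**Theorem C (full abstraction).**

1. There are two closed gλ-terms of type $(\mathsf{Str}\,\mathbf 2\to\mathbf 2)\to\mathbf 2$ that have different denotations but are contextually equivalent, even in gλ⁺.
2. Denotational equality of closed gλ-terms of type $(\mathsf{Str}\,\mathbf 2\to\mathbf 2)\to\mathsf{Str}\,\mathbf 2\to\mathbf 2$ is $\Pi^1_1$-hard. Hence the model is not fully abstract for any extension of gλ whose program contexts and evaluation relation are arithmetically definable.

The main difficulty is Theorem A(1). At a type such as $\mu\alpha.{\blacktriangleright}(\alpha\to\alpha)$, the definition of the step-indexed relation of [1] gains a quantifier alternation with each index. So it does not give an arithmetical formula, even for one fixed type.

We use a reducibility argument in the style of Tait [10] that has no step indices. A term under $\mathsf{next}$ need only be *derivable* from a recursively enumerable set of Horn clauses. A boxed term comes with a set of clauses that preserve reducibility. A hiding lemma keeps this definition well founded.

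## 2. Preliminaries

### The calculus

Types are
$$A::=\alpha\mid\mathbf 0\mid\mathbf 1\mid\mathbf N\mid A\times A\mid A+A\mid A\to A\mid\mu\alpha.A\mid{\blacktriangleright}A\mid\blacksquare A .$$
In $\mu\alpha.A$, every free occurrence of $\alpha$ in $A$ lies beneath a $\blacktriangleright$. The former $\blacksquare$ applies only to closed types. A type is *constant* if each $\blacktriangleright$ in it lies beneath a $\blacksquare$. Types of terms are closed.

Terms are those of the simply typed λ-calculus with finite products and sums, $\mathsf{zero}$, $\mathsf{succ}$, $\mathsf{fold}$ and $\mathsf{unfold}$, together with the following.

- $\mathsf{next}\,t:{\blacktriangleright}A$ for $t:A$.
- $s\circledast t:{\blacktriangleright}B$ for $s:{\blacktriangleright}(A\to B)$ and $t:{\blacktriangleright}A$.
- $\mathsf{unbox}\,t:A$ for $t:\blacksquare A$.
- Let $\sigma=[x_1\leftarrow t_1,\dots,x_n\leftarrow t_n]$, where $x_i$ and $t_i$ have the same *constant* type, and let $u$ have no free variables other than the $x_i$. Then
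  - $\mathsf{prev}\,\sigma.u:A$ for $u:{\blacktriangleright}A$;
  - $\mathsf{box}\,\sigma.u:\blacksquare A$ for $u:A$;
  - $\mathsf{box}^+\sigma.u:\blacksquare A+\blacksquare B$ for $u:A+B$.

In the last three forms the $x_i$ are bound, so substitution acts only on the $t_i$. We omit an empty $\sigma$, write $\iota$ for an identity substitution, and write $u\sigma$ for $u[\vec t/\vec x]$. All subterms are annotated with their types. Size counts term nodes.

Values are the numerals $\bar n$ and the terms $\langle\rangle$, $\langle s,t\rangle$, $\mathsf{in}_it$, $\lambda x.t$, $\mathsf{fold}\,t$, $\mathsf{next}\,t$ and $\mathsf{box}\,\sigma.u$. Closed terms reduce by the usual β-rules for products, sums, functions and $\mathsf{unfold}\,\mathsf{fold}$, and by
$$\mathsf{next}\,s\circledast\mathsf{next}\,t\mapsto\mathsf{next}(st),\qquad \mathsf{unbox}(\mathsf{box}\,\sigma.u)\mapsto u\sigma,$$
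$$\mathsf{prev}(\mathsf{next}\,t)\mapsto t,\qquad \mathsf{box}^+(\mathsf{in}_it)\mapsto\mathsf{in}_i(\mathsf{box}\,t),$$
$$\mathsf{prev}\,\sigma.u\mapsto\mathsf{prev}(u\sigma),\qquad \mathsf{box}^+\sigma.u\mapsto\mathsf{box}^+(u\sigma)\qquad(\sigma\text{ nonempty}).$$
The rules apply in the evaluation contexts
$$E::=\cdot\mid\mathsf{succ}\,E\mid\pi_iE\mid\mathsf{case}\,E\,\mathsf{of}\dots\mid E\,t\mid\mathsf{unfold}\,E\mid\mathsf{prev}\,E\mid E\circledast t\mid v\circledast E\mid\mathsf{unbox}\,E\mid\mathsf{box}^+E.$$
We write $t\Downarrow v$ if $t\mapsto^*v$ and $v$ is a value. Two terms are *contextually equivalent* if they give the same numeral in every closing context of type $\mathbf N$.

The extension gλ⁺ adds $\mathsf{it}(t,z,f):A$ for $t:\mathbf N$, $z:A$ and $f:A\to A$. It has the context $\mathsf{it}(E,z,f)$ and the rules
$$\mathsf{it}(\bar0,z,f)\mapsto z,\qquad\mathsf{it}(\overline{k+1},z,f)\mapsto f\,\mathsf{it}(\bar k,z,f).$$

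We use these facts from [1].

- Evaluation is deterministic and preserves types.
- The denotation $[\![-]\!]$ in the topos of trees is compositional and *sound*, that is, invariant under evaluation. This extends to gλ⁺ because $[\![\mathbf N]\!]$ is a natural numbers object.
- Constant types denote constant presheaves, and $\blacksquare A$ denotes the constant presheaf of global elements of $[\![A]\!]$.
- There is a term $\mathsf{fix}:({\blacktriangleright}A\to A)\to A$ with $[\![\mathsf{fix}\,f]\!]=[\![f(\mathsf{next}(\mathsf{fix}\,f))]\!]$. With $R=\mu\alpha.({\blacktriangleright}\alpha\to({\blacktriangleright}A\to A)\to A)$, it is $\theta(\mathsf{next}(\mathsf{fold}\,\theta))$, where
$$\theta=\lambda y^{\blacktriangleright R}.\lambda f.\,f\big(\mathsf{next}(\lambda z^R.\mathsf{unfold}\,z)\circledast y\circledast\mathsf{next}\,y\circledast\mathsf{next}\,f\big).$$

### Families and rank

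The *components* of $A\times B$, $A+B$ and $A\to B$ are $A$ and $B$. The component of ${\blacktriangleright}A$ or $\blacksquare A$ is $A$. The component of $\mu\alpha.A$ is its unfolding $A[\mu\alpha.A/\alpha]$.

Let $\mathrm{cl}(A)$ be the closure of $\{A\}$ under components. This set is finite. Indeed, working down from the root of $A$, close each subexpression by replacing its free variables with the closures of their binders. The resulting finite set contains $A$ and is closed under components.

A *family* is a finite set $\mathcal T$ of closed types that is closed under components. A *$\mathcal T$-term* is a term all of whose subterms have types in $\mathcal T$. By inspection of the rules, $\mathcal T$-terms are closed under evaluation.

Order closed types lexicographically, first by the maximal nesting depth of $\blacksquare$, then by the number of nodes not beneath a $\blacktriangleright$. Taking components never increases the first number, since $\blacksquare$ applies only to closed types. Hence:

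- components of products, sums, function types and μ-types are smaller than the type itself (for μ-types, by guardedness);
- every member of $\mathrm{cl}(A)$ is smaller than $\blacksquare A$.

Induction and recursion on types always refer to this order. Define
$$\mathrm{rk}\,\mathbf 0=\mathrm{rk}\,\mathbf 1=\mathrm{rk}\,\mathbf N=\mathrm{rk}\,{\blacktriangleright}A=0,\qquad \mathrm{rk}(A\times B)=\mathrm{rk}(A+B)=\max(\mathrm{rk}A,\mathrm{rk}B),$$
$$\mathrm{rk}(A\to B)=\max(\mathrm{rk}A+1,\mathrm{rk}B),\qquad \mathrm{rk}\,\blacksquare A=1+\max_{B\in\mathrm{cl}(A)}\mathrm{rk}B .$$
A μ-type has the rank of its unfolding. The rank of a family is the greatest rank of a member. The rank of a term $t$ is that of the least family $\mathcal T$ for which $t$ is a $\mathcal T$-term.

### Arithmetic

For limit ordinals below $\varepsilon_0$, with the last term of the Cantor normal form displayed, put
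$$(\delta+\omega^{\beta+1})[n]=\delta+\omega^\beta(n+1),\qquad(\delta+\omega^\lambda)[n]=\delta+\omega^{\lambda[n]}\quad(\lambda\text{ a limit}).$$
The increasing functions $F_\alpha$ are given by
$$F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{\,n+1}(n),\qquad F_\lambda(n)=F_{\lambda[n]}(n).$$

The theory $I\Sigma_k$ is PA with induction restricted to $\Sigma_k$ formulas. It also proves $\Pi_k$-induction and $\Sigma_k$-collection. A function is *provably total* in a theory if it is computed by a register machine that the theory proves to halt on all inputs. We use two classical results.

**Fact 1** (see [11, 12]). Let $k\ge1$. Each $F_\alpha$ with $\alpha<\omega_k$ is provably total in $I\Sigma_k$. Each function provably total in $I\Sigma_k$ is eventually bounded by $F_{\omega_k}$.

**Fact 2** (see [13]). The second-order theory $\mathsf{ACA}_0$ proves König's lemma and induction for arithmetical formulas with set parameters. It is conservative over PA for first-order sentences.

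## 3. Normalisation without step indices

Fix a family $\mathcal T$ of rank at most $r$. In this section all terms are $\mathcal T$-terms of gλ⁺, with two additions.

**An oracle.** For use in §5, fix $X\in2^\omega$ and allow closed constants $o_k:\mathsf{Str}^g\mathbf 2$ with
$$o_k\mapsto\mathsf{fold}\langle X(k),\mathsf{next}\,o_{k+1}\rangle .$$
The bits $0,1$ are $\mathsf{in}_1\langle\rangle,\mathsf{in}_2\langle\rangle$. For Theorem A, omit these constants.

**Labels.** A *label* is an expression $\ell=\sigma.u$ as in §2, with the terms in $\sigma$ closed. For closed $a$ we allow $\mathsf{box}_\ell\,a$ and $\mathsf{box}^+_\ell a$, typed like $\mathsf{box}\,a$ and $\mathsf{box}^+a$. The first is a value. We replace the context $\mathsf{box}^+E$ by $\mathsf{box}^+_\ell E$, and the rules for $\mathsf{box}^+$ by
$$\mathsf{box}^+\sigma.u\mapsto\mathsf{box}^+_{\sigma.u}(u\sigma),\qquad\mathsf{box}^+_\ell(\mathsf{in}_ia)\mapsto\mathsf{in}_i(\mathsf{box}_\ell\,a),\qquad\mathsf{unbox}(\mathsf{box}_\ell\,a)\mapsto a .$$
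Here $\sigma$ may be empty. Erasing labels sends values to values, and each step to a step or an equality. So it suffices to prove termination under the labelled rules.

There are now two kinds of closed *box value*. The value $\mathsf{box}\,\sigma.u$ has *label* $\sigma.u$ and *content* $u\sigma$. The value $\mathsf{box}_\ell\,a$ has label $\ell$ and content $a$.

### 3.1 Worlds

A *clause* $\Delta\rhd w$ consists of a finite set $\Delta$ of closed terms and a closed term $w$. A *world* is a set of clauses that is recursively enumerable in $X$.

Write $\Delta\vdash_Ww$ if $w$ belongs to the least set that contains $\Delta$ and is closed under the clauses of $W$. We omit an empty $\Delta$. Write $W\le Y$ if $\Delta\vdash_Yw$ for every clause $\Delta\rhd w$ of $W$. Then $\vdash_W$ is contained in $\vdash_Y$, so $\le$ is a preorder.

For a family $\mathcal U\subseteq\mathcal T$, define the world
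$$W|\mathcal U=\{\Delta\rhd w:\ \Delta\vdash_Ww,\text{ and every member of }\Delta\cup\{w\}\text{ has its type in }\mathcal U\}.$$
The restriction concerns only the types of these terms themselves. It does not concern their subterms or the intermediate terms of the derivation.

For a possibly open term $t$, let $H(t)$ be the world of all clauses
$$\{\gamma(x):x\in\mathrm{FV}(s)\}\rhd s\gamma ,$$
where $s$ is a subterm of $t$, possibly $t$ itself, and $\gamma$ assigns closed terms of the right types to $\mathrm{FV}(s)$.

We next define a base world $\mathfrak B$. For a label $\ell=[\vec x\leftarrow\vec c\,].u$ and a box value $b:\blacksquare A$ with label $\ell$, abbreviate
$$W_\ell=\mathfrak B\cup H(u)\cup\{\rhd c_1,\dots,\rhd c_n\},\qquad V(b)=W_\ell|\mathrm{cl}(A).$$
Then $\mathfrak B$ is the least set containing all well-typed clauses of these forms:

- **(B1)** $\{f,a\}\rhd fa$.
- **(B2)** $\{c\}\rhd a$, if $c\Downarrow\mathsf{in}_ia$.
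- **(B3)** $\{c\}\cup\Delta\rhd w$, if $c$ evaluates to a box value $b$ and $(\Delta\rhd w)\in V(b)$.
- **(B4)** $\{z,f\}\rhd\mathsf{it}(\bar k,z,f)$.
- **(B5)** $\rhd\,o_k$.

Condition (B3) refers to $\mathfrak B$ only positively, through a finite derivation. So membership in $\mathfrak B$ has finite certificates, and $\mathfrak B$ is a world. From (B3) we obtain:
$$\text{if }Y\ge\mathfrak B,\ \vdash_Yc,\text{ and }c\text{ evaluates to a box value }b,\text{ then }V(b)\le Y.\tag{1}$$

### 3.2 Reducibility

We define $W\Vdash t$ for closed $t$ by recursion on its type, using three abbreviations.

- $W\Vdash^+t$ means $\vdash_Wt$ and $W\Vdash t$. For a set $\Delta$, $W\Vdash^+\Delta$ is read elementwise.
- A clause $\Delta\rhd w$ *holds at* $Y$ if $Y\Vdash^+\Delta$ implies $Y\Vdash w$.
- A world $W$ is *good* if each of its clauses holds at every world $Y\ge W$.

| Type of $t$ | Meaning of $W\Vdash t$ |
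|---|---|
| $\mathbf 0$ | false |
| $\mathbf 1$, $\mathbf N$ | $t$ evaluates to a value |
| $A\times B$ | $t\Downarrow\langle a,b\rangle$ with $W\Vdash a$ and $W\Vdash b$ |
| $A+B$ | $t\Downarrow\mathsf{in}_ia$ with $W\Vdash a$ |
| $\mu\alpha.A$ | $t\Downarrow\mathsf{fold}\,a$ with $W\Vdash a$ |
| $A\to B$ | $t\Downarrow\lambda x.s$, and $Y\Vdash s[a/x]$ whenever $Y\ge W$, $a:A$ and $Y\Vdash^+a$ |
| ${\blacktriangleright}A$ | $t\Downarrow\mathsf{next}\,a$ with $\vdash_Wa$ |
| $\blacksquare A$ | $t\Downarrow b$, the world $V(b)$ is good, and $\vdash_{V(b)}a$ for the content $a$ of $b$ |

The line for ${\blacktriangleright}A$ makes no recursive call. The line for $\blacksquare A$ calls $\Vdash$ only at types in $\mathrm{cl}(A)$. So the recursion is well founded.

**Lemma 1.**

(a) If $t\mapsto^*t'$, then $W\Vdash t$ if and only if $W\Vdash t'$.

(b) If $W\le Y$ and $W\Vdash t$, then $Y\Vdash t$. The same holds for $\Vdash^+$.

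(c) If $t$ has constant type, the truth of $W\Vdash t$ does not depend on $W$.

(d) If $W$ is good, $Y\ge W$, $\Delta\vdash_Ww$ and $Y\Vdash^+\Delta$, then $Y\Vdash^+w$.

*Proof.* Part (a) follows from determinism. Part (b) is an immediate induction on the type, using transitivity of $\le$ at function types.

For (c), use induction on the type. The case $\blacktriangleright$ does not arise, and the line for $\blacksquare$ does not mention $W$. A constant μ-type binds no occurrence of its variable, so its unfolding is constant. Only function types need an argument. Suppose $W\Vdash t$ and $t\Downarrow\lambda x.s$. Let $Y'$ be any world with $Y'\Vdash^+a$, and put $Y=W\cup\{\rhd a\}$. By induction $Y\Vdash a$, so $Y\Vdash^+a$ and therefore $Y\Vdash s[a/x]$. By induction again, $Y'\Vdash s[a/x]$.

For (d), use induction on the derivation. Each clause used holds at $Y$ and is derivable in $Y$. ∎

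**Lemma 2 (hiding).** Let $\mathcal U\subseteq\mathcal T$ be a family.

(a) If $W|\mathcal U\le Y$, then $Z=W\cup(Y|\mathcal U)$ satisfies $Z|\mathcal U=Y|\mathcal U$.

(b) If $W|\mathcal U=W'|\mathcal U$ and $t$ has its type in $\mathcal U$, then $W\Vdash t$ if and only if $W'\Vdash t$. The same holds for $\Vdash^+$.

(c) If $W$ is good, so is $W|\mathcal U$.

*Proof.* Call a closed term *visible* if its type is in $\mathcal U$.

(a) Clearly $Y|\mathcal U\subseteq Z|\mathcal U$. For the converse, fix a finite set $\Delta$ of visible terms. Let $P$ be the set of visible $v$ with $\Delta\vdash_Yv$, and let $Q$ be the closure of $P$ under $W$.

A visible member of $Q$ is $W$-derivable from finitely many members of $P$. Since $W|\mathcal U\le Y$, it belongs to $P$. It follows that $Q$ is also closed under $Y|\mathcal U$, and hence under $Z$. So every visible $w$ with $\Delta\vdash_Zw$ lies in $Q$, and therefore in $P$.

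(b) The two worlds derive the same visible terms. So the statement for $\Vdash^+$ at a type follows from that for $\Vdash$, which we prove by induction on the type. The case $\blacktriangleright$ holds for the same reason, and the line for $\blacksquare$ does not mention the world. Only function types need an argument.

Suppose $W\Vdash t$, $t\Downarrow\lambda x.s$, $Y'\ge W'$ and $Y'\Vdash^+a$. Then $W|\mathcal U=W'|\mathcal U\le Y'$. By (a), the world $Y=W\cup(Y'|\mathcal U)$ satisfies $Y|\mathcal U=Y'|\mathcal U$. By induction $Y\Vdash^+a$. Since $Y\ge W$, we get $Y\Vdash s[a/x]$. By induction again, $Y'\Vdash s[a/x]$. The converse is symmetric.

(c) Let $Y\ge W|\mathcal U$, let $(\Delta\rhd w)\in W|\mathcal U$, and suppose $Y\Vdash^+\Delta$. Take $Z\ge W$ as in (a). By (b), $Z\Vdash^+\Delta$. By Lemma 1(d), $Z\Vdash w$. By (b), $Y\Vdash w$. ∎

**Lemma 3.** The world $\mathfrak B$ is good.

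*Proof.* Let $Y\ge\mathfrak B$, and suppose that $Y\Vdash^+$ holds of the premises of a clause of $\mathfrak B$.

For (B1) and (B2), use the definition of $\Vdash$ and Lemma 1(a).

For (B3), $Y\Vdash c$ implies that $V(b)$ is good, and $V(b)\le Y$ by (1). So $\Delta\rhd w$ holds at $Y$.

For (B4), use induction on $k$. For $k=0$ the term reduces to $z$. If $Y\Vdash\mathsf{it}(\bar k,z,f)$, then this term is also derivable in $Y$, by (B4). The case (B1) gives $Y\Vdash f\,\mathsf{it}(\bar k,z,f)$, and Lemma 1(a) completes the step.

For (B5), reduce $o_k$ once and use $\vdash_Yo_{k+1}$. ∎

**Lemma 4 (fundamental lemma).** Let $t$ be a term without labels, and let $W\ge\mathfrak B\cup H(t)$. If $\gamma$ is a closing substitution with $W\Vdash^+\gamma(x)$ for all $x\in\mathrm{FV}(t)$, then $W\Vdash^+t\gamma$.

*Proof.* The clauses of $H(t)$ give $\vdash_Wt\gamma$. We prove $W\Vdash t\gamma$ by induction on the size of $t$, for all $W$ and $\gamma$. Note that $H(s)\subseteq H(t)$ for each subterm $s$. We use Lemma 1(a) without mention.

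Variables, $\langle\rangle$, $\mathsf{zero}$, $\mathsf{succ}$, pairs, projections, injections, $\mathsf{fold}$ and $\mathsf{unfold}$ are immediate from the definition and the induction hypothesis. For the eliminator of $\mathbf 0$, the induction hypothesis is contradictory. Application and $o_k$ follow from Lemma 3. So does $\mathsf{it}$, once its first argument has been evaluated to a numeral.

*Case $\lambda x.s$.* Let $Y\ge W$ and $Y\Vdash^+a$. By Lemma 1(b), the induction hypothesis applies to $s$, $Y$ and $\gamma[x\mapsto a]$.

*Case $\mathsf{case}\,s\,\mathsf{of}\,x_1.s_1;x_2.s_2$.* By induction $\vdash_Ws\gamma$, and $s\gamma\Downarrow\mathsf{in}_ia$ with $W\Vdash a$. By (B2), $\vdash_Wa$. Apply the induction hypothesis to $s_i$ and $\gamma[x_i\mapsto a]$.

*Case $\mathsf{next}\,s$.* We have $\vdash_Ws\gamma$, which is all that is required.

*Case $s_1\circledast s_2$.* By induction $s_i\gamma\Downarrow\mathsf{next}\,a_i$ with $\vdash_Wa_i$. So $t\gamma\Downarrow\mathsf{next}(a_1a_2)$, and $\vdash_Wa_1a_2$ by (B1).

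*Case $\mathsf{unbox}\,s$.* By induction $\vdash_Ws\gamma$ and $s\gamma\Downarrow b$, where $V(b)$ is good and derives the content $a$ of $b$. By (1), $V(b)\le W$. Lemma 1(d) gives $W\Vdash a$, and $t\gamma\mapsto^*a$.

In the three remaining cases, $t\gamma$ is $\mathsf{prev}\,\sigma.u$, $\mathsf{box}\,\sigma.u$ or $\mathsf{box}^+\sigma.u$. Here $\sigma=[\vec x\leftarrow\vec c\,]$ with $c_i=t_i\gamma$, and $u$ and the $t_i$ are proper subterms of $t$. Put $\ell=\sigma.u$.

We claim that $W_\ell$ is good. Let $Y\ge W_\ell$.

- The clauses of $\mathfrak B$ hold at $Y$ by Lemma 3.
- The clauses of $H(u)$ hold at $Y$ by the induction hypothesis for the subterms of $u$.
- By induction $W\Vdash^+c_i$. Since $c_i$ has constant type, Lemma 1(c) gives $Y\Vdash c_i$.

This proves the claim. Since $\vdash_{W_\ell}u\sigma$, Lemma 1(d) gives $W_\ell\Vdash^+u\sigma$.

*Case $\mathsf{prev}$.* We have $u\sigma\Downarrow\mathsf{next}\,a$ with $\vdash_{W_\ell}a$. Also $W_\ell\le W$, since $H(u)\subseteq H(t)$ and $\vdash_Wc_i$. Lemma 1(d) gives $W\Vdash a$, and $t\gamma\mapsto^*a$.

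*Case $\mathsf{box}$, with $u:A$.* The term $t\gamma$ is a box value $b$ with $V(b)=W_\ell|\mathrm{cl}(A)$. This world is good by Lemma 2(c), and it contains $\rhd\,u\sigma$.

*Case $\mathsf{box}^+$, with $u:A_1+A_2$.* We have $u\sigma\Downarrow\mathsf{in}_ia$, and $\vdash_{W_\ell}a$ by (B2). So $t\gamma\Downarrow\mathsf{in}_ib$ with $b=\mathsf{box}_\ell\,a$. The world $V(b)=W_\ell|\mathrm{cl}(A_i)$ is good by Lemma 2(c), and it contains $\rhd\,a$. ∎

For closed $t$ without labels, take $W=\mathfrak B\cup H(t)$. Then $W\Vdash t$, so $t$ evaluates to a value.

### 3.3 Proof of Theorem A(1)

We check that, without the oracle, the argument above is a proof in $I\Sigma_{r+3}$.

Represent worlds by indices of $\Sigma_1$ sets, with equality understood extensionally. The relations $t\Downarrow v$ and $\Delta\vdash_Ww$ are $\Sigma_1$, and $W\le Y$ is $\Pi_2$. Union, restriction, $H$ and $V$ are given by primitive recursive operations on indices and terms.

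The syntactic facts used are determinism, preservation of types, erasure of labels, transitivity of $\le$, the description of $\mathfrak B$ by (B1)–(B5), and Lemma 2(a). Their proofs only combine finite computations and derivations, by $\Sigma_1$-induction and $\Sigma_1$-collection. They are therefore available in $I\Sigma_1$.

Since $\mathcal T$ is finite, recursion and induction on types take place outside the theory. They produce finitely many formulas and proofs. We claim that for terms of type $A$, the relation $W\Vdash t$ is $\Pi_{\mathrm{rk}A+2}$.

By determinism, "$t\Downarrow v$ with $\varphi(v)$" can be written as
$$\exists v\,(t\Downarrow v)\ \wedge\ \forall v\,(t\Downarrow v\to\varphi(v)).$$
This is $\Pi_k$ whenever $\varphi$ is $\Pi_k$ and $k\ge2$. That settles all types except $A\to B$ and $\blacksquare A$.

- For $A\to B$, we universally quantify an implication from a $\Pi_{\mathrm{rk}A+2}$ formula to a $\Pi_{\mathrm{rk}B+2}$ formula. The result is $\Pi_{\max(\mathrm{rk}A+3,\,\mathrm{rk}B+2)}$.
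- For $\blacksquare A$, let $\rho$ be the rank of $\mathrm{cl}(A)$. Goodness of $V(b)$ is a universally quantified implication between $\Pi_{\rho+2}$ formulas. It is therefore $\Pi_{\rho+3}$, and $\rho+3=\mathrm{rk}\,\blacksquare A+2$.

This proves the claim. By a finite case distinction, $\Vdash$ and $\Vdash^+$ are $\Pi_{r+2}$ on all closed $\mathcal T$-terms.

Three further inductions take place inside the theory. Those in Lemma 1(d) and Lemma 3 are on $\Pi_{r+2}$ formulas. That in Lemma 4 is on a $\Pi_{r+3}$ formula. Hence $I\Sigma_{r+3}$ proves normalisation for $\mathcal T$-terms.

Up to renaming, the closed $\mathcal T$-terms of size at most $n$ form a finite list, primitive recursive in $n$. By collection, $\mathrm{len}_{\mathcal T}$ is provably total in $I\Sigma_{r+3}$. Fact 1 gives the bound. ∎

With the oracle present, the same formulas are arithmetical in $X$. This gives the following.

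**Corollary 5.** For each family $\mathcal T$, $\mathsf{ACA}_0$ proves that for every $X\in2^\omega$, every closed $\mathcal T$-term of gλ⁺ with oracle $X$ evaluates to a value.

## 4. Programming the fast-growing hierarchy

This section uses gλ alone.

### 4.1 Stream combinators

For a constant type $C$, identify $[\![C]\!]$ with a set. The constant-presheaf functor is full and faithful, and it preserves finite products, sums and exponentials. So λ-calculus constructions at constant types have their ordinary set-theoretic meaning. In particular, $[\![C\to D]\!]$ is the set of *all* functions $[\![C]\!]\to[\![D]\!]$.

The $i$th stage of $[\![\mathsf{Str}^gC]\!]$ is $[\![C]\!]^i$, so $[\![\mathsf{Str}\,C]\!]=[\![C]\!]^\omega$. As in [1], head and tail are denoted by
$$\mathsf{hd}=\lambda s.\,\pi_1\mathsf{unfold}(\mathsf{unbox}\,s),\qquad\mathsf{tl}=\lambda s.\,\mathsf{box}\,\iota.\,\mathsf{prev}\,\iota.\,\pi_2\mathsf{unfold}(\mathsf{unbox}\,s).$$
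From now on we often write a term for its denotation.

For constant $C,D$, define $\mathsf{coit}:(C\to D)\to(C\to C)\to C\to\mathsf{Str}\,D$ by
$$\mathsf{coit}=\lambda p\,f\,x.\ \mathsf{box}\,\iota.\Big(\big(\mathsf{fix}\,\lambda g\,y.\ \mathsf{fold}\langle p\,y,\ g\circledast\mathsf{next}(f\,y)\rangle\big)\,x\Big).$$
The fixed point $h$ satisfies $h_1(y)=(p\,y)$ and $h_{i+1}(y)=(p\,y,h_i(f\,y))$ at successive stages. Hence
$$(\mathsf{coit}\,p\,f\,x)(n)=p(f^nx).$$
Define
$$\mathsf{map}\,f=\mathsf{coit}\,(f\circ\mathsf{hd})\,\mathsf{tl},\qquad\mathsf{diag}=\mathsf{coit}\,(\mathsf{hd}\circ\mathsf{hd})\,((\mathsf{map}\,\mathsf{tl})\circ\mathsf{tl}),$$
$$\mathsf{cons}\,a\,s=\mathsf{coit}\,(\lambda q.\pi_1q)\,\big(\lambda q.\langle\mathsf{hd}(\pi_2q),\mathsf{tl}(\pi_2q)\rangle\big)\,\langle a,s\rangle .$$
Then $\mathsf{map}$ and $\mathsf{cons}$ have their usual meanings, and $(\mathsf{diag}\,S)(n)=S(n)(n)$.

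### 4.2 Transfinite iteration

We represent a function $h:\mathbb N\to\mathbb N$ by the stream transformer $s\mapsto s\circ h$. This lets us use the classical higher-type iteration functionals (see [12]) without recursion on numbers.

Fix a constant type $D$. Put $O_0=\mathsf{Str}\,D\to\mathsf{Str}\,D$ and $O_{k+1}=O_k\to O_k$. Define closed terms $\mathsf{lim}_k:\mathsf{Str}\,O_k\to O_k$, $I_k:O_{k+2}$ and $J:O_1$ by
$$\mathsf{lim}_0\,S\,s=\mathsf{diag}(\mathsf{map}\,(\lambda x.xs)\,S),\qquad\mathsf{lim}_{k+1}\,S\,y=\mathsf{lim}_k(\mathsf{map}\,(\lambda G.Gy)\,S),$$
$$I_k\,G\,y=\mathsf{lim}_k(\mathsf{coit}\,G\,G\,y),\qquad J\,x\,s=\mathsf{diag}(\mathsf{coit}\,x\,x\,s).$$
Note that $\mathsf{coit}\,G\,G\,y=\langle G^{n+1}y\rangle_n$. With application associating to the left, put
$$P_m=I_{m-1}I_{m-2}\cdots I_0\,J\,\mathsf{tl}\ :\ O_0 .$$

**Lemma 6.** $P_m\,s=s\circ F_{\omega_m}$ for every $s\in[\![D]\!]^\omega$.

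*Proof.* For $G\in[\![O_{k+1}]\!]$ and $\alpha<\varepsilon_0$, define $G^\alpha\in[\![O_{k+1}]\!]$ by
$$G^0y=y,\qquad G^{\alpha+1}y=G(G^\alpha y),\qquad G^\lambda y=\mathsf{lim}_k\langle G^{\lambda[n]}y\rangle_n .$$
For finite $j$ and $\delta\le\omega^\beta$ we have $G^{\omega^\beta j+\delta}=G^\delta\circ G^{\omega^\beta j}$. This follows by induction on $\delta$, since $(\omega^\beta j+\delta)[n]=\omega^\beta j+\delta[n]$ at limits. Consequently $G^{\omega^\beta j}=(G^{\omega^\beta})^j$.

Next we show
$$I_k^{\,\beta}\,G=G^{\omega^\beta}\tag{2}$$
by induction on $\beta$. The case $0$ is trivial. At successors and limits,
$$I_k^{\beta+1}G\,y=\mathsf{lim}_k\langle(G^{\omega^\beta})^{n+1}y\rangle_n=\mathsf{lim}_k\langle G^{\omega^\beta(n+1)}y\rangle_n=G^{\omega^{\beta+1}}y,$$
$$I_k^{\lambda}G\,y=\mathsf{lim}_k\langle I_k^{\lambda[n]}G\,y\rangle_n=\mathsf{lim}_k\langle G^{\omega^{\lambda[n]}}y\rangle_n=G^{\omega^\lambda}y .$$
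Applying (2) $m$ times gives $P_m=J^{\omega_m}\mathsf{tl}$.

Finally, $J^\alpha\mathsf{tl}$ represents $F_\alpha$, by induction on $\alpha$:

- $\mathsf{tl}$ represents $n\mapsto n+1$.
- If $x$ represents $h$, then $Jx$ represents $n\mapsto h^{n+1}(n)$.
- If each $x_n$ represents $h_n$, then $\mathsf{lim}_0\langle x_n\rangle_n$ represents $n\mapsto h_n(n)$. ∎

### 4.3 Proof of Theorem A(2) and A(3)

Take $D=\mathbf N$ and put
$$t_{m,n}=\mathsf{hd}\Big(\mathsf{tl}^n\big(P_m\,(\mathsf{coit}\,(\lambda x.x)\,(\lambda x.\mathsf{succ}\,x)\,\mathsf{zero})\big)\Big).$$
By Lemma 6, soundness and normalisation, $t_{m,n}$ evaluates to the numeral of $F_{\omega_m}(n)$.

*For $m\ge1$, the term $t_{m,n}$ has rank at most $m+5$.* For constant $C$, every member of $\mathrm{cl}(C)$ has rank at most $\mathrm{rk}\,C$, by induction on $C$. Hence $\mathrm{rk}(\mathsf{Str}\,C)=\mathrm{rk}\,C+1$ and $\mathrm{rk}\,O_k=k+2$.

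An instance of $\mathsf{coit}$ at types $C,C'$ uses $\mathsf{fix}$ at $C\to\mathsf{Str}^gC'$, which has rank $a=\max(\mathrm{rk}\,C+1,\mathrm{rk}\,C')$. The type $R$ in $\mathsf{fix}$ then has rank $a+1$. The highest rank in this instance is $a+2$, attained by $\lambda z^R.\mathsf{unfold}\,z$.

Every instance in $t_{m,n}$ has $\mathrm{rk}\,C,\mathrm{rk}\,C'\le\mathrm{rk}(\mathsf{Str}\,O_{m-1})=m+2$, and so has rank at most $m+5$. Outside these instances, the types that occur have rank at most $m+4$.

*Proof of (2).* Let $m=r-6$. The terms $t_{m+1,n}$ all belong to one family $\mathcal T$ of rank at most $r$. For $n\ge1$ they have size at most $cn$, for some constant $c$.

Let $k_n$ be the evaluation length of $t_{m+1,n}$. One step at most squares the size of a term. So for large $n$,
$$F_{\omega_{m+1}}(n)\le(cn)^{2^{k_n}}\le2^{2^{n+k_n}}.$$
Put $g=F_{\omega_m}$. By Fact 1, the function $n\mapsto2^{2^{n+g(n^2)}}$ is provably total in $I\Sigma_{m+1}$, and so is eventually bounded by $F_{\omega_{m+1}}$. Thus $k_n\ge g(n^2)$ for large $n$.

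Given a large $N$, take $n=\lceil\sqrt N\rceil$. Then $cn\le N$, so $\mathrm{len}_{\mathcal T}(N)\ge k_n\ge g(N)$.

*Proof of (3).* The map $(m,n)\mapsto t_{m,n}$ is primitive recursive. If PA proved normalisation, then $n\mapsto1+\max_{m\le n}F_{\omega_m}(n)$ would be provably total in some $I\Sigma_k$. This function exceeds $F_{\omega_k}(n)$ for all $n\ge k$, contradicting Fact 1. ∎

## 5. Proof of Theorem B

The implication (1)⇒(2) is trivial.

**(2)⇒(3).** By composing with the inclusion $\mathbf 2\to\mathbf N$, we may assume $D=\mathbf N$. Let $t$ denote $\Phi$, and put
$$u_n=\mathsf{hd}\big(\mathsf{tl}^n(t\,(\mathsf{box}\,o_0))\big).$$
These terms all belong to one family. Interpret $o_k$ as the global element $(X(k),X(k+1),\dots)$. Its reduction rule is then sound. So with oracle $X$, the value of $u_n$ is the numeral of $\Phi(X)(n)$.

Say that a finite binary string $\tau$ *decides* $n$ if, with oracle answers read from $\tau$, the term $u_n$ reaches a value within $|\tau|$ steps and reduces no $o_k$ with $k\ge|\tau|$. This relation is primitive recursive, and it is preserved when $\tau$ is extended.

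Reason in $\mathsf{ACA}_0$. For each $n$, the strings that do not decide $n$ form a tree. By Corollary 5 this tree has no infinite path, so by König's lemma it is finite. By conservativity, PA proves that for every $n$ there is a length at which all strings decide $n$.

The least such length $M(n)$ is therefore provably total. Let $g(n,\tau)$ be the value reached if $\tau$ decides $n$, and $0$ otherwise. Then $g$ is primitive recursive, and $\Phi(X)(n)=g(n,X{\restriction}M(n))$.

**Machines.** For the remaining implication we use register machines with a one-way tape of input bits and a write-only output cell of type $D$, initially $0$. An instruction does one of the following:

- increments a register;
- branches on whether a register is zero, and decrements it if not;
- reads the next input bit and branches on it;
- increments the output cell (for $D=\mathbf 2$, sets it to $1$);
- halts.

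A halted configuration steps to itself.

Represent a register value $n$ by the stream $\hat n=0^n1^\omega$. The zero test is $\mathsf{hd}$, decrement is $\mathsf{tl}$, and increment is $\mathsf{cons}\,0$. The constant streams $\hat0=1^\omega$ and $0^\omega$ are definable by $\mathsf{coit}$. So is
$$\mathsf{nats}=\mathsf{coit}\,(\lambda x.x)\,(\mathsf{cons}\,0)\,\hat0=\langle\hat n\rangle_n .$$

Configurations of a machine with $j$ registers have the constant type
$$K=(\mathbf 1+\dots+\mathbf 1)\times(\mathsf{Str}\,\mathbf 2)^j\times\mathsf{Str}\,\mathbf 2\times D .$$
The factors hold the control state, the registers, the unread input and the output. Finite case distinctions give closed terms $\mathsf{step}:K\to K$, $\mathsf{out}:K\to D$ and $\mathsf{halted}:K\to\mathbf 2$. Tupling gives the initial configuration $\mathsf{init}\,X\,\vec x$ with tape $X$ and arguments $\vec x$. None of these terms inspects an element of $\mathbf N$.

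**(3)⇒(1).** Take a machine that, on argument $n$, computes $M(n)$, reads that many bits into a register as a string $\tau$, and outputs $g(n,\tau)$. Its greatest running time over the $2^{M(n)}$ possible strings is provably total in PA. By Fact 1 there are $m,c$ such that it halts within $F_{\omega_m}(n)+c$ steps, for all $n$ and $X$. Consider
$$\lambda X.\ \mathsf{diag}\Big(\mathsf{map}\,\big(\lambda x.\ P_m\,(\mathsf{coit}\ \mathsf{out}\ \mathsf{step}\ (\mathsf{step}^c(\mathsf{init}\,X\,x)))\big)\ \mathsf{nats}\Big).$$
By Lemma 6, entry $n$ of its value at $X$ is
$$\mathsf{out}\big(\mathsf{step}^{F_{\omega_m}(n)+c}(\mathsf{init}\,X\,\hat n)\big)=\Phi(X)(n).$$

The last assertion of the theorem is the case of constant $\Phi$: pass between streams and constant transformers by adding a dummy argument, or by applying to $0^\omega$. ∎

## 6. Proof of Theorem C

We define a term that recognises certain discontinuous arguments. This is in the spirit of Kreisel's counterexample [9]. The test adapts Escardó's search over the one-point compactification of $\mathbb N$ [14]. The idea of obtaining number quantifiers from a discontinuous functional is Grilliot's [15].

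For $p:\mathsf{Str}\,\mathbf 2\to\mathbf 2$, put
$$\mathsf{first}\,p=\mathsf{coit}\ p\ (\lambda x.\ \mathsf{if}\ p\,x\ \mathsf{then}\ x\ \mathsf{else}\ \mathsf{cons}\,0\,x)\ \hat0 .$$
If $k$ is least with $p(\hat k)=1$, then $\mathsf{first}\,p=\hat k$. If there is no such $k$, then $\mathsf{first}\,p=0^\omega$. This holds for every set-theoretic function $p$.

For $e:\mathsf{Str}\,\mathbf 2\to\mathbf 2$, put $d_e=\lambda x.\ e(x)\ \mathsf{xor}\ e(\mathsf{cons}\,0\,x)$. Then $d_e(0^\omega)=0$. It follows that $d_e(\mathsf{first}\,d_e)=1$ exactly when $e(\hat k)\ne e(\widehat{k+1})$ for some $k$. So the term
$$\mathsf{ok}=\lambda e.\ e(\hat0)\wedge\neg e(0^\omega)\wedge\neg d_e(\mathsf{first}\,d_e)$$
satisfies
$$\mathsf{ok}\,e=1\iff e(0^\omega)=0\ \text{ and }\ e(\hat k)=1\text{ for all }k.\tag{3}$$
Such functions $e$ exist in the model, which contains all functions $2^\omega\to2$.

**Proof of (1).** Let $z=\lambda e.0$. By (3), $[\![\mathsf{ok}]\!]\ne[\![z]\!]$.

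Let $p:\mathsf{Str}\,\mathbf 2\to\mathbf 2$ be a closed gλ⁺-term. Apply Theorem B to the map sending $X$ to the constant stream with entry $pX$. It shows that $[\![p]\!]$ depends only on the first $k$ bits of its argument, for some $k$. So $p(\hat k)=p(0^\omega)$, and (3) gives
$$[\![\mathsf{ok}\,p]\!]=0\quad\text{for every closed }p.\tag{4}$$

Let $\mathcal C$ be a closing context of type $\mathbf N$, and suppose $\mathcal C[z]\Downarrow\bar n$. Mark the copy of $z$ in the hole, and follow the marked copies through this evaluation. Since $z$ is closed and evaluation does not enter abstractions, a marked copy stays intact until it is applied or discarded. For a marked term $u$, let $u^\circ$ be the result of replacing all marked copies by $\mathsf{ok}$.

Consider a step $u\mapsto u'$.

- If it does not apply a marked copy, then $u^\circ\mapsto u'^\circ$, because $\mathsf{ok}$ is also a closed abstraction.
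- Otherwise it has the form $E[z\,p]\mapsto E[0]$ with $p$ closed, and (4) applies to $p^\circ$.

In both cases $[\![u^\circ]\!]=[\![u'^\circ]\!]$. Hence $[\![\mathcal C[\mathsf{ok}]]\!]=n$. By normalisation and soundness, $\mathcal C[\mathsf{ok}]\Downarrow\bar n$. Since $\mathcal C[z]$ always terminates, $\mathsf{ok}$ and $z$ are contextually equivalent.

**Proof of (2).** Every $\Pi^1_1$ sentence can be put effectively into the form $\forall X{\in}2^\omega\,\psi(X)$, where
$$\psi(X)\ \equiv\ Q_1n_1\cdots Q_jn_j\ \big(\mathcal M\text{ halts with tape }X\text{ and arguments }\vec n\big).$$
Here the $Q_i$ are number quantifiers and $\mathcal M$ is a machine as in §5. A one-way tape suffices, because the bits read can be stored in a register.

Translate $\psi$ into a term $v_\psi:\mathbf 2$ with free variables $e$ and $X$, using a variable $x_i:\mathsf{Str}\,\mathbf 2$ for each $n_i$:

- the halting statement becomes $e(\mathsf{coit}\ \mathsf{halted}\ \mathsf{step}\ (\mathsf{init}\,X\,\vec x))$;
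- $\exists n_i\,\chi$ becomes $e(\mathsf{first}(\lambda x_i.v_\chi))$;
- $\forall$ is translated as $\neg\exists\neg$.

Suppose $\mathsf{ok}\,e=1$. Each stream passed to $e$ here has the form $\hat k$ if the corresponding search succeeds, and is $0^\omega$ otherwise. By (3) and induction on the formula, $v_\psi$ is the truth value of $\psi(X)$. Since some $e$ satisfies $\mathsf{ok}\,e=1$,
$$[\![\lambda e\,X.\ \mathsf{ok}\,e\wedge\neg v_\psi]\!]=[\![\lambda e\,X.\ 0]\!]\iff\forall X\,\psi(X).$$
So denotational equality is $\Pi^1_1$-hard, and in particular it is not arithmetical.

Now take any extension of gλ whose program contexts and evaluation relation are arithmetical. Its contextual equivalence, restricted to gλ-terms, is arithmetical. It therefore differs from equality in the topos of trees. ∎
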